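# Approximate diagonalization over two-dimensional spaces: a correction to Lin's theorem, with a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin's theorem asserts that every unital homomorphism $C(X)\to C(Y,M_n)$ is approximately diagonalizable when $X$ is locally an absolute retract and $\dim Y\le 2$. This is false, even when $X$ and $Y$ are discs. We give a short proof of a sharp replacement, valid for every compact metric space $X$: a homomorphism is approximately diagonalizable if and only if its eigenvalues can be approximately labelled by continuous functions. We then determine exactly the triples $(X,Y,n)$ for which Lin's assertion is true.

## 1. Introduction

Throughout, $X$ and $Y$ are nonempty compact metric spaces, and homomorphisms are unital $*$-homomorphisms. A homomorphism $\psi:C(X)\to C(Y,M_n)$ is *diagonal* if
$$\psi(f)=\sum_{i=1}^n (f\circ\alpha_i)\,p_i,$$
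where the maps $\alpha_i:Y\to X$ are continuous and the $p_i\in C(Y,M_n)$ are mutually orthogonal projections of rank one at every point. A homomorphism is *approximately diagonalizable* if it is a point-norm limit of diagonal ones. Consider the assertion

> $\mathbf L(X,Y,n)$: every homomorphism $C(X)\to C(Y,M_n)$ is approximately diagonalizable.

The main theorem of Lin [9, Theorem 6.3] states that $\mathbf L(X,Y,n)$ holds whenever $\dim Y\le2$ and $X$ is *locally an absolute retract*. The latter means that each point has arbitrarily small closed neighbourhoods that are absolute retracts. The theorem is quoted in this form in [13].

**This statement is false, so it cannot be proved at its stated strength.** We give the counterexample first, and then prove the statement in all cases where it is true.

### 1.1. The counterexample

**Proposition 1.** *Let $u\in C(\mathbb T,M_2)$ be the unitary*
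$$u(z)=\begin{pmatrix}0&z\\1&0\end{pmatrix}.$$
*Then $\|u-\lambda_1p_1-\lambda_2p_2\|\ge1$ for all $\lambda_1,\lambda_2\in C(\mathbb T)$ and all orthogonal rank one projections $p_1,p_2\in C(\mathbb T,M_2)$.*

*Proof.* Suppose the norm is less than $1$. For a unit vector $\xi$ in the range of $p_1(z)$, we get $\|(u(z)-\lambda_1(z))\xi\|<1$. Since $u(z)$ is normal, $\lambda_1(z)$ is at distance less than $1$ from an eigenvalue of $u(z)$.

The eigenvalues of $u(w^2)$ are $\pm w$. So $\lambda_1(w^2)/w$ is at distance less than $1$ from $1$ or from $-1$. Its real part is therefore a continuous function on $\mathbb T$ that never vanishes. But it changes sign under $w\mapsto -w$, a contradiction. ∎

Thus $f\mapsto f(u)$ violates $\mathbf L(\mathbb T,\mathbb T,2)$. Contractibility does not help. The formula $a(rz)=r\,u(z)$, for $0\le r\le1$ and $z\in\mathbb T$, defines a normal matrix over the closed disc $\mathbb D$ with spectrum $\mathbb D$. Restricting to the boundary shows that $\mathbf L(\mathbb D,\mathbb D,2)$ fails.

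Proposition 1 also contradicts Lemma 4.5, Theorem 6.5 and Corollary 6.6 of [9]. The faulty step occurs in the proofs of Lemma 4.5 and Theorem 6.3, where eigenvalue functions are built on each edge of a graph and then pasted. At a common vertex the lists of eigenvalues agree only up to a permutation, and these permutations cannot always be removed around a cycle.

### 1.2. Results

Give $X^n$ the maximum metric $d$. The symmetric group $S_n$ acts on it on the left by isometries. Give $\Sigma_nX=X^n/S_n$ the metric
$$D([x],[x'])=\min_{s\in S_n}d(sx,x').$$

For a homomorphism $\varphi:C(X)\to C(Y,M_n)$, write $\varphi_y(f)=\varphi(f)(y)$. The representation $\varphi_y$ is a direct sum of evaluations at points $x_1,\dots,x_n\in X$, which we call its *eigenvalues*. Put $\sigma_\varphi(y)=[x_1,\dots,x_n]\in\Sigma_nX$.

A *$\delta$-lift* of a map $\sigma:Y\to\Sigma_nX$ is a continuous map $\alpha=(\alpha_1,\dots,\alpha_n):Y\to X^n$ such that $D([\alpha(y)],\sigma(y))<\delta$ for all $y$. Let
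$$\omega_f(r)=\sup\{|f(x)-f(x')|:d(x,x')\le r\}.$$

**Theorem A.** *Let $X$ be any compact metric space, and let $\dim Y\le2$. A homomorphism $\varphi:C(X)\to C(Y,M_n)$ is approximately diagonalizable if and only if $\sigma_\varphi$ has a $\delta$-lift for every $\delta>0$.*

*More precisely, for every $\delta$-lift $\alpha$ there are mutually orthogonal rank one projections $p_1,\dots,p_n\in C(Y,M_n)$ such that*
$$\Big\|\varphi(f)-\sum_{i=1}^n(f\circ\alpha_i)p_i\Big\|\le 2\,\omega_f(2n\delta)\qquad\text{for all }f\in C(X).\tag{1}$$

The next theorem decides when the lifting condition is automatic. By Hanner's theorems [6], a compact metric space that is locally an absolute retract is an absolute neighbourhood retract (ANR). So the theorem covers every $X$ that Lin considers.

A *triod* is a space homeomorphic to the letter Y. Cohomology means Čech cohomology, and an abelian group $H$ is *$k$-divisible* if $kH=H$.

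**Theorem B.** *Let $X$ be a compact metric ANR, let $\dim Y\le 2$, and let $n\ge2$.*

1. *If every component of $X$ is a point or an arc, then $\mathbf L(X,Y,n)$ holds.*
2. *If $X$ is a circle, then $\mathbf L(X,Y,n)$ holds if and only if $H^1(Y;\mathbb Z)$ is $n$-divisible.*
3. *Suppose that $X$ is disconnected, that its components are points, arcs or circles, and that at least one is a circle. Then $\mathbf L(X,Y,n)$ holds if and only if $H^1(Y;\mathbb Z)$ is $n!$-divisible.*
4. *If $X$ contains a triod, then $\mathbf L(X,Y,n)$ holds if and only if every $n$-sheeted covering of every closed subset of $Y$ is trivial.*

These cases are exhaustive. A compact ANR has finitely many components, each a locally connected continuum. A locally connected continuum containing no triod is a point, an arc or a circle [12, 8.40]. For $n=1$ the assertion $\mathbf L$ is trivially true.

In case 4, note that $\mathbf L(X,Y,n)$ fails as soon as $Y$ contains a circle.

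### 1.3. Previous work, and what is new

Kadison [8] diagonalized normal matrices over von Neumann algebras. Grove and Pedersen [5] characterized the spaces over which every normal matrix is exactly diagonalizable. The covering condition in Theorem B(4), imposed for all $n$, is one of their conditions. Friedman and Park [4] developed an obstruction theory for normal matrices with distinct eigenvalues.

For $\dim Y\le2$, Choi and Elliott [3] showed that self-adjoint matrices over $C(Y)$ can be approximated by self-adjoint matrices with distinct eigenvalues. This gives the case where $X$ is an arc, so Theorem B(1) is essentially known.

Xue [14] studied the stronger notion of approximate diagonalization by unitary conjugation, and also describes earlier work of Thomsen. He showed that it is possible for all self-adjoint matrices exactly when $\dim Y\le2$ and $H^2(Y;\mathbb Z)=0$. It is possible for all unitary matrices exactly when, in addition, $H^1(Y;\mathbb Z)=0$. The obstruction in Proposition 1 is classical, and Xue uses the same matrix at the end of his paper. I have not found it noted that this example contradicts [9].

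Related lifting problems arise for roots of polynomials. Brodskiy, Dydak, Karasev and Kawamura [2] showed that $n$-th powers are dense in $C(Y)$ exactly when $H^1(A;\mathbb Z)$ is $n$-divisible for all closed $A\subset Y$. Lau and Marin-Marquez [15] characterized the existence of approximate roots of monic polynomials over one-dimensional continua, using shape theory.

To my knowledge, Theorem A and parts 2–4 of Theorem B are new in this generality. The whole proof of Theorem A is in Section 2. It uses no almost multiplicative maps, homotopy lemmas, triangulations or inverse limits, and no result of [9]. Its only input from dimension theory is Alexandroff's classical extension theorem [7, Theorem VI 4]:

> **(E)** If $K$ is a compact metric space with $\dim K\le2$, then every continuous map from a closed subset of $K$ to $S^2$ extends continuously to $K$.

## 2. Proof of Theorem A

A *line field* is a continuous map into the projective space of lines in $\mathbb C^n$. Equivalently, it is a continuous family of rank one projections. The following lemma is in the spirit of Michael's finite-dimensional selection theorem [10], but has a short direct proof.

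**Lemma 2.** *Let $\dim Y\le 2$, and let $W(y)\subset\mathbb C^n$ be a linear subspace for each $y\in Y$. Suppose that every point has a neighbourhood on which there is a line field contained in $W$. Then there is a line field on $Y$ contained in $W$.*

*Proof.* Cover $Y$ by open sets $O_1,\dots,O_m$ carrying line fields in $W$. We show by induction on $k$ that every compact set $K\subset O_1\cup\dots\cup O_k$ carries one. The case $k=1$ is clear.

For $k>1$, a partition of unity gives a continuous $t:K\to[0,1]$ such that
$$A=\overline{\{t<1\}}\subset O_1\cup\dots\cup O_{k-1},\qquad B=\overline{\{t>0\}}\subset O_k.$$
There are line fields $L$ on $A$ and $M$ on $B$, both in $W$. Over $A\cap B$, form the external direct sum $L\oplus M$, a vector bundle of rank two. Over a closed subset of $A\cap B$, define a line subbundle by
$$N=\begin{cases}L\oplus0&\text{where }t=0,\\ 0\oplus M&\text{where }t=1,\\ \{((1-t)v,\,tv):v\in L\}&\text{where }L=M.\end{cases}$$
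The three sets are closed, and the definitions agree on their overlaps.

Cover $A\cap B$ by finitely many closed sets over which $L\oplus M$ is trivial. Over each of them, a line subbundle is a map to $\mathbb{CP}^1=S^2$. Applying (E) to these sets one after another extends $N$ to all of $A\cap B$.

The addition map $L\oplus M\to\mathbb C^n$ is injective on $N$. Indeed, where $L\ne M$ it is injective on the whole fibre, and where $L=M$ it sends $((1-t)v,tv)$ to $v$. So the image of $N$ is a line field on $A\cap B$ contained in $W$. It equals $L$ where $t=0$ and $M$ where $t=1$. Pasting it to $L$ on $\{t=0\}$ and to $M$ on $\{t=1\}$ gives a line field on $K$. ∎

**Necessity in Theorem A.** The continuous functions $\hat f[x]=\sum_if(x_i)$, for $f\in C(X)$, separate the points of the compact space $\Sigma_nX$. Given $\delta>0$, compactness therefore gives a finite set $\mathcal F\subset C(X)$ and $\eta>0$ such that
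$$\max_{f\in\mathcal F}|\hat f(\xi)-\hat f(\xi')|<\eta\quad\Longrightarrow\quad D(\xi,\xi')<\delta .$$
Since $\hat f(\sigma_\varphi(y))=\operatorname{Tr}\varphi_y(f)$, the map $\sigma_\varphi$ is continuous. Moreover, if a diagonal homomorphism is at distance less than $\eta/n$ from $\varphi$ on $\mathcal F$, then its maps $\alpha_i$ form a $\delta$-lift of $\sigma_\varphi$.

**Sufficiency.** It is enough to prove (1). Let $\alpha$ be a $\delta$-lift.

For $y\in Y$, form a graph on $\{1,\dots,n\}$ by joining $i$ and $j$ when the open balls $B(\alpha_i(y),\delta)$ and $B(\alpha_j(y),\delta)$ meet. Let $I_i(y)$ be the component containing $i$, and put
$$U_i(y)=\bigcup_{j\in I_i(y)}B(\alpha_j(y),\delta).$$
Let $V_i(y)$ be the sum of the eigenspaces of $\varphi_y$ whose eigenvalues lie in $U_i(y)$. We note three facts.

- **(a)** The space $\mathbb C^n$ is the orthogonal sum of the spaces $V_i(y)$, taking one for each component, and $\dim V_i(y)=|I_i(y)|$. This is because distinct components give disjoint sets $U_i(y)$, and the eigenvalues can be numbered so that $x_j\in B(\alpha_j(y),\delta)$.
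- **(b)** Every point of $U_i(y)$ is within $2n\delta$ of $\alpha_i(y)$.
- **(c)** The set $\{(y,x):x\in U_i(y)\}$ is open in $Y\times X$. Indeed, a point in the intersection of two of the open balls stays in both when $y$ moves slightly, so the edges of the graph persist.

We construct mutually orthogonal line fields $L_k\subset V_k$, with projections $p_k$, by induction on $k$. Given $L_1,\dots,L_{k-1}$, put
$$q=1-\sum_{j<k}p_j,\qquad W(y)=V_k(y)\cap q(y)\mathbb C^n .$$
For $j<k$, the line $L_j(y)$ lies in $V_k(y)$ if $j\in I_k(y)$, and is orthogonal to $V_k(y)$ otherwise. Hence $q(y)V_k(y)=W(y)$, and by (a),
$$\dim W(y)=|\{j\in I_k(y):j\ge k\}|\ge1.$$

Fix $y_0\in Y$ and a nonzero $v\in W(y_0)$. Choose $h\in C(X)$ with support in $U_k(y_0)$ that equals $1$ at the eigenvalues of $\varphi_{y_0}$ in that set. By (c) and compactness, $\operatorname{supp}h\subset U_k(y)$ for $y$ near $y_0$. For such $y$, the vector
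$$q(y)\,\varphi_y(h)\,v$$
lies in $W(y)$. It depends continuously on $y$ and equals $v$ at $y_0$, so it spans a line field near $y_0$. Lemma 2 now gives $L_k\subset W$, completing the induction.

Finally, $V_i(y)$ reduces both $\varphi_y(f)$ and $\sum_jf(\alpha_j(y))p_j(y)$. On this subspace, both operators are normal with spectrum in $f(U_i(y))$. By (b), both are within $\omega_f(2n\delta)$ of the scalar $f(\alpha_i(y))$. Together with (a), this gives (1). ∎

## 3. Proof of Theorem B(1)–(3)

By Theorem A, it only remains to decide when approximate lifts exist.

Recall that $H^1(Y;\mathbb Z)=C(Y,\mathbb T)/\exp(iC(Y,\mathbb R))$. This group is therefore $k$-divisible exactly when every continuous map $Y\to\mathbb T$ has a continuous $k$-th root. That property passes to clopen subsets of $Y$. Also, a group is $n!$-divisible exactly when it is $k$-divisible for every $k\le n$.

**Sufficiency.** We show that every continuous $\sigma:Y\to\Sigma_nX$ has an exact continuous lift. The number of points of $\sigma(y)$ in each component of $X$, counted with multiplicity, is locally constant. Splitting $Y$ into finitely many clopen sets and treating the components separately, we reduce to a map $\sigma:Y\to\Sigma_kC$. Here $C$ is a component of $X$ and $1\le k\le n$, with $k=n$ in case 2.

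If $C$ is a point or an arc, list the points in increasing order.

Let $C=\mathbb R/\mathbb Z$. We use the classical description of symmetric products of the circle; compare Morton [11]. By hypothesis, the sum of the points of $\sigma(y)$ equals $k\,b(y)$ for some continuous $b:Y\to\mathbb R/\mathbb Z$. Subtracting $b(y)$ from each point, we may assume that this sum is zero.

Reduction modulo $\mathbb Z$ maps the compact simplex
$$\Delta=\Big\{t\in\mathbb R^k:\ t_1\le\dots\le t_k\le t_1+1,\ \ \sum_i t_i=0\Big\}$$
continuously to the set of elements of $\Sigma_kC$ with sum zero. This map is bijective. To see this, take such an element and list its preimage in $\mathbb R$, with multiplicities, as a nondecreasing two-sided sequence. Its representatives satisfying $t_1\le\dots\le t_k\le t_1+1$ are exactly the blocks of $k$ consecutive terms. The sum of a block is an integer, and shifting the block by one place increases the sum by $1$. So exactly one block has sum zero.

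The map is therefore a homeomorphism, and its inverse provides a continuous lift.

**Necessity.** Assume $\mathbf L(X,Y,n)$, and identify a circle component of $X$ with $\mathbb T$. In case 2, let $k=n$. In case 3, let $1\le k\le n$ be arbitrary and choose $x_0\in X\setminus\mathbb T$.

Given a continuous $w:Y\to\mathbb T$, define a unitary $u\in C(Y,M_k)$ by $ue_j=e_{j+1}$ for $j<k$ and $ue_k=we_1$. Then $u^k=w1_k$. Put
$$\varphi(f)=f|_{\mathbb T}(u)\oplus f(x_0)1_{n-k},$$
omitting the second summand if $k=n$.

Choose $\delta>0$ so that $\lambda\in\mathbb T$ and $d(x,\lambda)<\delta$ imply $x\in\mathbb T$ and $|x^k-\lambda^k|<2$. Let $\alpha$ be a $\delta$-lift of $\sigma_\varphi$. Some coordinate of $\alpha(y)$ lies in $\mathbb T$; let $\beta(y)$ be the first such coordinate. The map $\beta$ is continuous because $\mathbb T$ is clopen in $X$.

Each $\beta(y)$ is at distance less than $\delta$ from an eigenvalue of $u(y)$, so $|\beta^k-w|<2$. Hence $w\beta^{-k}$ omits $-1$, and equals $e^{i\theta}$ for a continuous real function $\theta$. Thus $w=(\beta e^{i\theta/k})^k$. ∎

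## 4. Proof of Theorem B(4)

We use two standard facts about retracts [1].

- A compact ANR embedded in a Banach space is a retract of an open neighbourhood.
- A compact contractible polyhedron is an absolute retract. Continuous maps into it therefore extend from closed subsets of metric spaces.

**Lemma 3.** *Every $n$-sheeted covering of every closed subset of $Y$ is trivial if and only if the following holds.*

> **(F)** *For all closed $A,B\subset Y$ and every continuous $g:A\cap B\to S_n$, there are continuous $a:A\to S_n$ and $b:B\to S_n$ such that $ag=b$ on $A\cap B$.*

*Proof.* Given $g$, glue $B\times\{1,\dots,n\}$ to $A\times\{1,\dots,n\}$ by $(y,i)\mapsto(y,g(y)i)$ for $y\in A\cap B$. Since $g$ is locally constant, the result is an $n$-sheeted covering of $A\cup B$. A trivialization of it is precisely a pair $(a,b)$ as in (F).

Conversely, (F) shows that a covering which is trivial over two closed sets is trivial over their union. By compactness, the base of any covering under consideration is a finite union of closed sets over which the covering is trivial. ∎

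### 4.1. Sufficiency

Assume (F). Let $\sigma:Y\to\Sigma_nX$ be continuous, and let $\delta>0$. We construct a $\delta$-lift.

Embed $X$ isometrically in a Banach space $E$, and let $\rho:O\to X$ be a retraction of an open neighbourhood. By compactness, choose $0<r<\delta/2$ such that
$$x\in X,\ \ \|e-x\|\le2r\quad\Longrightarrow\quad e\in O\ \text{ and }\ d(\rho(e),x)<\delta/2.\tag{2}$$

There are closed sets $A_1,\dots,A_m$ whose interiors cover $Y$, points $x^j\in X^n$, and numbers $0<r_1\le\dots\le r_m\le r$ such that:

- $D(\sigma(y),[x^j])\le r_j$ for $y\in A_j$;
- distinct points of the orbit $S_nx^j$ are more than $6r_j$ apart.

To obtain these, choose at each $y$ a representative of $\sigma(y)$, then a radius, then a closed neighbourhood. Take a finite subcover and order it by radius.

**Claim.** *There are continuous maps $\beta_j:A_j\to S_nx^j$ such that $d(\beta_i,\beta_j)\le r_i+r_j$ on $A_i\cap A_j$.*

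Put $\beta_1=x^1$. Suppose that $\beta_1,\dots,\beta_{k-1}$ have been found, and let $A=A_1\cup\dots\cup A_{k-1}$.

If $i<k$ and $y\in A_i\cap A_k$, then $D([x^i],[x^k])\le r_i+r_k$. So some point $\gamma(y)\in S_nx^k$ is within $r_i+r_k$ of $\beta_i(y)$. Any two such points, obtained from indices $i$ and $j$ (possibly equal), are at distance at most
$$(r_k+r_i)+(r_i+r_j)+(r_j+r_k)\le6r_k.$$
They therefore coincide, and $\gamma$ is well defined on $A\cap A_k$. It is continuous, because on each closed set $A_i\cap A_k$ it is determined by the locally constant map $\beta_i$.

Choose one permutation representing each point of the orbit $S_nx^k$. This lets us write $\gamma=g\,x^k$ with $g:A\cap A_k\to S_n$ continuous. Apply (F) to obtain $a$ on $A$ and $b$ on $A_k$. Replace $\beta_i$ by $a\beta_i$ for every $i<k$, and put $\beta_k=b\,x^k$. The earlier inequalities persist because $S_n$ acts by isometries. The new ones hold because $\beta_k=a\gamma$ on $A\cap A_k$. This proves the claim.

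Now take a partition of unity $(h_j)$ subordinate to the interiors of the $A_j$, and put
$$\beta=\sum_jh_j\beta_j:Y\to E^n.$$
On $A_j$ we have $\|\beta-\beta_j\|\le2r$ in the maximum norm. By (2), applying $\rho$ to each coordinate gives a continuous $\alpha:Y\to X^n$ with $d(\alpha,\beta_j)<\delta/2$ on $A_j$. Hence $D([\alpha],\sigma)<\delta/2+r<\delta$. Theorem A now gives $\mathbf L(X,Y,n)$.

### 4.2. Necessity

Assume $\mathbf L(X,Y,n)$, and let $\Lambda\subset X$ be a triod. Let $A,B,g$ be as in (F). We build a homomorphism whose eigenvalues realize the gluing given by $g$.

Let $Q\subset\Lambda^n$ be the set of tuples with distinct coordinates. Fix $c\in Q$ with all coordinates in the interior of the first leg of $\Lambda$. For every $s\in S_n$ there is a path in $Q$ from $c$ to $sc$. It suffices to exchange the $i$-th and $(i+1)$-st points, counted from the centre. To do so, move the first $i-1$ points into the second leg, the $i$-th into the third leg, and the $(i+1)$-st into the second leg. Then bring back the point in the third leg, followed by those in the second.

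Let $R$ be the space of homomorphisms $C(\Lambda)\to M_n$, with the point-norm topology. If $(H_t)$ contracts $\Lambda$ to a point, then $\pi\mapsto\big(f\mapsto\pi(f\circ H_t)\big)$ contracts $R$ to a point. For $x\in\Lambda^n$, define $\pi_x\in R$ by $\pi_x(f)=\operatorname{diag}(f(x_1),\dots,f(x_n))$.

Let $K$ be a star-shaped tree with one tip $v_s$ for each $s\in S_n$. The paths above give a continuous map $\gamma:K\to Q$ with $\gamma(v_s)=sc$. Since $U(n)$ is path connected, there is a continuous $w:K\to U(n)$ such that $w(v_s)$ is a permutation matrix conjugating $\pi_{sc}$ to $\pi_c$. The map
$$z\mapsto \operatorname{Ad}w(z)\circ\pi_{\gamma(z)}$$
takes the value $\pi_c$ at every tip. It therefore defines a map $\ell:\Gamma\to R$, where $\Gamma$ is the finite graph obtained from $K$ by identifying all tips to one point $*$. Since $R$ is contractible, $\ell$ extends over the cone on $\Gamma$.

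The tree $K$ is an absolute retract, so $y\mapsto v_{g(y)}$ extends to a continuous map $G:A\to K$. Define $\theta:A\cup B\to\Gamma$ to be the image of $G$ on $A$ and the constant $*$ on $B$. The cone on $\Gamma$ is also an absolute retract, so $\theta$ extends to a map from $Y$ into that cone.

Composing with the extension of $\ell$ gives a continuous map $Y\to R$. Precomposing with the restriction $C(X)\to C(\Lambda)$, we obtain a homomorphism $\varphi:C(X)\to C(Y,M_n)$ with
$$\sigma_\varphi=[\gamma\circ G]\ \text{ on }A,\qquad\sigma_\varphi=[c]\ \text{ on }B.$$

By compactness, there is $\eta>0$ such that distinct coordinates of $\gamma(z)$ are at least $\eta$ apart for all $z\in K$. By Theorem A, $\sigma_\varphi$ has an $\eta/2$-lift $\alpha$. There are then unique permutations $a(y)$ for $y\in A$, and $b(y)$ for $y\in B$, such that
$$d\big(\alpha(y),\,a(y)\gamma(G(y))\big)<\eta/2,\qquad d\big(\alpha(y),\,b(y)c\big)<\eta/2.$$
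The maps $a$ and $b$ are locally constant, because these inequalities are strict. On $A\cap B$ we have $\gamma(G(y))=g(y)c$, so uniqueness gives $ag=b$. This proves (F), and Lemma 3 completes the proof of Theorem B. ∎

## 5. Single matrices

The following replaces [9, Corollary 6.6]. Call $a\in C(Y,M_n)$ approximately diagonalizable if it is a norm limit of elements $\sum_i\lambda_ip_i$, with $\lambda_i\in C(Y)$ and mutually orthogonal rank one projections $p_i$.

**Corollary C.** *Let $\dim Y\le2$ and $n\ge2$. In $C(Y,M_n)$:*

1. *every self-adjoint element is approximately diagonalizable;*
2. *every unitary is approximately diagonalizable if and only if $H^1(Y;\mathbb Z)$ is $n$-divisible;*
3. *every normal element is approximately diagonalizable if and only if every $n$-sheeted covering of every closed subset of $Y$ is trivial.*

*Proof.* Let $X\subset\mathbb C$ be a compact real interval, the unit circle, or a closed disc. Homomorphisms $C(X)\to C(Y,M_n)$ are exactly the maps $f\mapsto f(a)$, where $a$ is normal with spectrum in $X$. If such a homomorphism is approximately diagonalizable, then so is $a$.

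Conversely, suppose that $a_m=\sum_i\lambda_{i,m}p_{i,m}$ converges to $a$. As in Proposition 1, the values of $\lambda_{i,m}$ are within $\|a-a_m\|$ of $X$. Applying the nearest-point retraction for large $m$, we may assume that they lie in $X$. The homomorphisms $f\mapsto f(a_m)$ are then diagonal, and they converge to $f\mapsto f(a)$ by the Stone–Weierstrass theorem.

The three statements now follow from parts 1, 2 and 4 of Theorem B. ∎
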